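\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Cyl}{\mathcal{Z}}
\newcommand{\Hil}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Dirichlet fractional Laplacian in periodic waveguides: absolute continuity of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We prove that the restricted Dirichlet fractional Laplacian in a periodic tube or layer has purely absolutely continuous spectrum. The dimension is arbitrary, and the waveguide need not be thin, smooth or connected. A symmetry assumption is required only for tubes and only for the exponent $s=\frac34$. The result is applied to multi-tubes with periodic outlets.

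\medskip

\noindent{\bf AMS classification codes:} Primary: 35R11, Secondary: 35P05, 81Q10.

\section{Introduction}

In this paper we ask whether a particle with non-local kinetic energy can be trapped in a perfectly periodic waveguide. In spectral terms, we ask whether the spectrum of its Hamiltonian is purely absolutely continuous.

Let $s\in(0,1)$ and $\mu\ge0$. For an open set $\Omega\subset\R^n$, let $\widetilde H^s(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^s(\R^n)$. We denote by $\A^\Omega_{s,\mu}$ the self-adjoint operator in $L_2(\Omega)$ generated by the form
$$
a[u]=\int\limits_{\R^n}(|\xi|^2+\mu^2)^s\,|\mathcal F_nu(\xi)|^2\,d\xi,\qquad u\in\widetilde H^s(\Omega),
$$
where $\mathcal F_n$ is the unitary Fourier transform. For $\mu=0$ this is the \textbf{restricted} Dirichlet fractional Laplacian, which governs the $2s$-stable process killed on leaving $\Omega$. For $s=\frac12$ it is the Hamiltonian of a relativistic particle of mass $\mu$ confined by hard walls.

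Write $x=(x',z)\in\R^m\times\R^d=\R^n$ with $m,d\ge1$, and let $\Lat$ be a lattice of rank $d$ in $\R^d$. A \textbf{periodic waveguide} is any non-empty open set $\Omega\subset\mathbb B'\times\R^d$ invariant under the shifts from $\Lat$. Here $\mathbb B'\subset\R^m$ is a ball centered at the origin. We speak of a tube if $d=1$ and of a layer if $d\ge2$. Our object is
$$
\A=\A^\Omega_{s,\mu}+V,
$$
where $V$ is a real bounded $\Lat$-periodic potential.

For the conventional Laplacian, absolute continuity in periodic waveguides is a well-known problem, see the survey \cite{Ku}. The basic method is due to Thomas \cite{Th} and consists in making the quasimomentum complex. It is hard to combine this method with a curved boundary. In the plane the difficulty is removed by conformal or quasiconformal mappings \cite{SW, SS}. In higher dimensions positive results are known for straight cylinders with a periodic potential \cite{KF}, for mirror symmetric waveguides \cite{Fr}, and for a bounded part of the spectrum in thin tubes \cite{BDE, MV}. For guiding by a potential we refer to \cite{FK, BDKMY}. We know of no theorem that covers general periodic tubes in $\R^3$.

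The restricted fractional Laplacian in waveguides was investigated by Bakharev and Nazarov \cite{BN}. They located the essential spectrum in domains with straight outlets and showed that a local widening creates an eigenvalue. Later works deal with the discrete spectrum in broken and bent waveguides \cite{BM1, BM2} and for related operators in a half-cylinder \cite{INNT}. We are not aware of earlier results on the spectral type in periodic waveguides.

Our main result is that \emph{the spectrum of $\A$ is purely absolutely continuous in every periodic waveguide}, with one reservation. In the case
\begin{equation}\label{exc}
d=1,\qquad \mu=0,\qquad s=\tfrac34
\end{equation}
we prove this only under a symmetry assumption, and for non-symmetric tubes the case \eqref{exc} remains open. In such generality the result is a non-local effect. For instance, in a periodic chain of disjoint balls the Dirichlet Laplacian and all its spectral powers have pure point spectrum.

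\medskip

The paper is organized as follows. In Section \ref{s:floquet} we reduce the problem to the absence of flat bands. In Section \ref{s:helm} we find how the fractional Helmholtz operator on the cross-section branches as a function of the mass.

Section \ref{s:large} contains the main result for $s>\frac12$ (Theorem \ref{T:large}). We do not send the quasimomentum to infinity in the imaginary direction. We carry it around a remote branch point and back to the real axis. This changes the operator on one Fourier harmonic only, and forces this harmonic of a Bloch function from a flat band to vanish.

Section \ref{s:small} treats $s\le\frac12$ (Theorem \ref{T:small}). The argument of Thomas applies directly for $s<\frac12$, while the relativistic case $s=\frac12$ is critical and needs a new estimate. In Section \ref{s:mult} we describe the spectrum in multi-tubes with periodic outlets.

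\medskip

Positive constants whose values are immaterial are denoted by $C$ and $c$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2$, and $b[u]=b[u,u]$ for a sesquilinear form $b$.

\section{Floquet--Bloch decomposition}\label{s:floquet}

The material of this section is standard, cf. \cite{Ku}. Let $\Cyl=\R^m\times(\R^d/\Lat)$, where the measure of the torus is normalized to one. We expand functions on $\Cyl$ as
$$
u(x)=\sum_{\gamma\in\Lat^*}u_\gamma(x')e^{i\gamma\cdot z},\qquad \Lat^*=\{\gamma\in\R^d\colon \gamma\cdot\Lat\subset2\pi\mathbb Z\}.
$$
Let $X$ be the closure of $C_0^\infty(\Omega/\Lat)$ in $H^s(\Cyl)$. It is compactly embedded into $L_2(\Cyl)$. Using the principal branch of the power, we put
$$
h_w[f,g]=\int\limits_{\R^m}(|\eta|^2+w)^s\,\mathcal F_mf(\eta)\,\overline{\mathcal F_mg(\eta)}\,d\eta,\qquad w\in\mathbb C\setminus(-\infty,0).
$$
For $k\in\R^d$, let $\A(k)$ be the operator in $L_2(\Omega/\Lat)$ generated by the form
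$$
\sum_{\gamma\in\Lat^*}h_{|k+\gamma|^2+\mu^2}[u_\gamma]+(Vu,u),\qquad u\in X.
$$
Its spectrum is discrete, and the ordered eigenvalues $E_j(k)$ are continuous and $\Lat^*$-periodic. The forms are real-analytic in $k\in\R^d\setminus\Lat^*$.

Consider the Gelfand transform
$$
\mathcal G_ku(x)=\sum_{l\in\Lat}e^{-ik\cdot(z+l)}u(x',z+l),
$$
where $k$ runs over a cell $\mathcal B$ of $\Lat^*$. Up to a constant factor, it is a unitary map of $L_2(\Omega)$ onto $L_2(\mathcal B;L_2(\Omega/\Lat))$, and $\mathcal F_m(\mathcal G_ku)_\gamma(\eta)=c\,\mathcal F_nu(\eta,k+\gamma)$. So it takes $\widetilde H^s(\Omega)$ onto a closed subspace of $L_2(\mathcal B;X)$. This subspace is invariant under multiplication by $e^{ik\cdot l}$, $l\in\Lat$, and each $\mathcal G_k$ maps $C_0^\infty(\Omega)$ onto $C_0^\infty(\Omega/\Lat)$. Hence the subspace is the whole of $L_2(\mathcal B;X)$, and $\A$ is unitarily equivalent to $\int_{\mathcal B}^\oplus\A(k)\,dk$.

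We call $\lambda\in\R$ a \textbf{flat band} if the set $\{k\colon\lambda\in\sigma(\A(k))\}$ has positive measure.

\begin{lemma}\label{L:ac}
If there are no flat bands, then the spectrum of $\A$ is purely absolutely continuous.
\end{lemma}

\begin{proof}
Near any $k\notin\Lat^*$, the eigenvalues in an isolated cluster are the roots of a monic polynomial with real-analytic coefficients. The number of distinct roots is constant outside the zero set of a non-trivial analytic function. So $E_j$ is analytic on an open set of full measure. It is not constant on any component of this set, whence $\nabla E_j\ne0$ almost everywhere. Therefore the preimage of a null set under $E_j$ is a null set, and the spectral measure of $\A$ vanishes on null sets.
\end{proof}

We will use the analytic Fredholm theorem in the following form, see \cite[Ch.~I, \S5]{GK}. For a bounded form $b$ on $X$ and a closed subspace $Y\subset X$ put
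$$
\ker_Yb=\{u\in Y\colon b[u,v]=0\ \text{ for all }v\in Y\},\qquad \ker b=\ker_Xb.
$$
\begin{itemize}
\item[(F)] Let $b_t$ be a holomorphic family of bounded forms on $X$, parametrized by a connected Riemann surface, and let $\Re b_t[u]\ge c(t)\|u\|_X^2-C(t)\|u\|^2$. Then $\dim\ker_Yb_t$ is finite and equals its minimum outside a discrete set. In particular, if $\ker_Yb_t\ne\{0\}$ for uncountably many $t$, then this holds for all $t$.
\end{itemize}

After a dilation we may assume that $2\pi\mathbf e$ is a primitive vector of $\Lat$ for some unit vector $\mathbf e$. Then $\alpha_\gamma=\gamma\cdot\mathbf e$ runs over $\mathbb Z$. Let the subscript $\perp$ denote the component orthogonal to $\mathbf e$. For $k=k_\perp+t\mathbf e$ the number $|k+\gamma|^2+\mu^2$ equals
$$
w_\gamma(t)=(t+\alpha_\gamma)^2+\beta_\gamma^2,\qquad \beta_\gamma=\big(|k_\perp+\gamma_\perp|^2+\mu^2\big)^{\frac12}.
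$$
We call $k_\perp$ \emph{generic} if the pairs $(\alpha_\gamma,\beta_\gamma)$, $\gamma\in\Lat^*$, are distinct and, in the case $d\ge2$, all $\beta_\gamma$ are positive. For $d\ge2$ almost every $k_\perp$ is generic. For $d=1$ the only value $k_\perp=0$ is generic, and $\beta_\gamma=\mu$.

Given $\lambda\in\R$ and $k_\perp$, we define the forms
\begin{equation}\label{bt}
b_t[u,v]=\sum_{\gamma\in\Lat^*}h_{w_\gamma(t)}[u_\gamma,v_\gamma]+((V-\lambda)u,v),\qquad u,v\in X.
\end{equation}
They are Hermitian for real $t$. If $\Re t\notin\mathbb Z$, then $w_\gamma(t)\notin(-\infty,0]$, so the family $b_t$ satisfies the assumptions of (F) in each strip $j<\Re t<j+1$, $j\in\mathbb Z$.

\begin{lemma}\label{L:strip}
If $\lambda$ is a flat band, then for some generic $k_\perp$ we have $\ker b_t\ne\{0\}$ in the whole strip $0<\Re t<1$.
\end{lemma}

\begin{proof}
By periodicity, $\lambda\in\sigma(\A(k))$ on a set of positive measure in the slab $0<k\cdot\mathbf e<1$. It remains to apply the Fubini theorem and (F).
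\end{proof}

\section{Fractional Helmholtz operator with a complex mass}\label{s:helm}

In this section $s\ne\frac12$. We put
$$
\nu=\frac m2+s,\qquad\text{so that}\quad 2\nu\notin\mathbb Z.
$$
The symbol $(|\eta|^2+w)^s$ is singular at every negative $w$ for some $\eta$. However, on functions supported in a fixed ball only the singularity at $w=0$ survives.

\begin{lemma}\label{L:branch}
There are entire functions $D_w$ and $F_w$, whose values are bounded operators in $L_2(\mathbb B')$, such that
\begin{equation}\label{split}
h_w[f,g]=h_1[f,g]+(D_wf,g)+w^\nu(F_wf,g),\qquad w\notin(-\infty,0],
\end{equation}
for all $f,g\in H^s(\R^m)$ vanishing outside $\mathbb B'$. For $w>0$ the operator $F_w$ is self-adjoint and has the following properties:
\begin{itemize}
\item[\rm(i)] if $F_wf$ vanishes on a non-empty open set, then $f=0$;
\item[\rm(ii)] if $f$ is even or odd and $(F_wf,f)=0$, then $f=0$.
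\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{split} for $w>0$. The formula
\begin{equation}\label{bochner}
y^s=c_s\int\limits_0^\infty(1-e^{-\tau y})\,\frac{d\tau}{\tau^{1+s}},\qquad c_s=\frac{s}{\Gamma(1-s)},
\end{equation}
shows that $h_w-h_1$ is the form of the operator
$$
c_s\int\limits_0^\infty(e^{-\tau}-e^{-\tau w})\,e^{\tau\Delta}\,\frac{d\tau}{\tau^{1+s}}.
$$
The integral over $(0,1)$ is entire in $w$. The part of the integral over $(1,\infty)$ that depends on $w$ has the kernel
$$
-\frac{c_s}{(4\pi)^{\frac m2}}\sum_{j=0}^\infty\frac{(-1)^j|x'-y'|^{2j}}{4^jj!}\int\limits_1^\infty e^{-\tau w}\,\frac{d\tau}{\tau^{1+\nu+j}}.
$$
We insert here the expansion of the incomplete gamma function,
$$
\int\limits_1^\infty e^{-\tau w}\,\frac{d\tau}{\tau^{1+\nu+j}}=\Gamma(-\nu-j)\,w^{\nu+j}+\sum_{l=0}^\infty\frac{(-w)^l}{l!\,(\nu+j-l)}.
$$
Since $|\nu+j-l|\ge\operatorname{dist}(\nu,\mathbb Z)$ and $|x'-y'|$ is bounded, the double series gives an entire operator function. The remaining terms sum to $w^\nu F_w$, where $F_w$ has the kernel
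$$
-\frac{c_s\Gamma(-\nu)}{(4\pi)^{\frac m2}}\sum_{j=0}^\infty\frac{w^j|x'-y'|^{2j}}{4^jj!\,(\nu+1)\cdots(\nu+j)}.
$$
This proves \eqref{split}.

For $w>0$ the last kernel is real and symmetric. By the Poisson integral for the Bessel function $I_\nu$, it is a multiple of $\int_{|\theta|<1}(1-|\theta|^2)^se^{\sqrt w\,\theta\cdot(x'-y')}d\theta$. Thus, with a real $\varkappa\ne0$,
$$
F_wf(x')=\varkappa\!\!\int\limits_{|\theta|<1}\!\!(1-|\theta|^2)^se^{\sqrt w\,\theta\cdot x'}L(-\theta)\,d\theta,\qquad L(\theta)=\int\limits_{\mathbb B'}e^{\sqrt w\,\theta\cdot y'}f(y')\,dy'.
$$
Notice that $L$ is entire, and $f=0$ as soon as $L$ vanishes in the unit ball of $\R^m$. The function $F_wf$ is entire as well. In case (i) it vanishes for all imaginary $x'$, and $L=0$ in the ball by Fourier inversion. In case (ii) we have
$$
(F_wf,f)=\pm\varkappa\int\limits_{|\theta|<1}(1-|\theta|^2)^s|L(\theta)|^2\,d\theta,
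$$
and the conclusion is the same.
\end{proof}

Now we can continue the family \eqref{bt}. The zeros $-\alpha_\gamma\pm i\beta_\gamma$ of the polynomials $w_\gamma$ form a set $\Xi$ without finite accumulation points. On any bounded set of $t$ we have $\Re w_\gamma(t)\ge c(1+|\gamma|^2)$ for all but finitely many $\gamma$. For these $\gamma$ we keep the principal branch, and for the others we use \eqref{split}. In this way $b_t$ extends to the universal covering of $\mathbb C\setminus\Xi$, and the extended family satisfies the assumptions of (F).

Consider a path in $\mathbb C\setminus\Xi$ that starts in $\R\setminus\mathbb Z$ and ends at $t\in\R\setminus\mathbb Z$. Let $2\pi n_\gamma$ be the increment of $\arg w_\gamma$ along it. Only finitely many of the integers $n_\gamma$ differ from zero, and the continuation along this path gives the form
\begin{equation}\label{mono}
b_t+\sum_{\gamma\in\Lat^*}\big(e^{2\pi i\nu n_\gamma}-1\big)f_{\gamma,t},\qquad f_{\gamma,t}[u,v]=w_\gamma(t)^\nu\,(F_{w_\gamma(t)}u_\gamma,v_\gamma).
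\end{equation}
Here and below $b_t$ means the form \eqref{bt} itself. The forms $f_{\gamma,t}$ are Hermitian.

\section{Problem in a periodic waveguide for $s>\frac12$}\label{s:large}

We rely on an observation familiar from Pontryagin's theory of indefinite inner products. If the forms $b$ and $f$ are Hermitian, then
\begin{equation}\label{neutral}
\tau\notin\R,\quad u\in\ker_Y(b+\tau f)\quad\Longrightarrow\quad b[u]=f[u]=0.
\end{equation}
In our case both forms are indefinite, so \eqref{neutral} alone does not make $u$ a solution. The next lemma shows that it does if $f$ acts on a single high harmonic.

\begin{lemma}\label{L:high}
For every real $t$ there is a number $N$ with the following property. Let $|\gamma|>N$, $g\in L_2(\mathbb B')$, and let $u\in X$ satisfy
\begin{equation}\label{high}
b_t[u]=0,\qquad b_t[u,v]=(g,v_\gamma)\quad\text{for all }v\in X.
\end{equation}
Then $u\in\ker b_t$.
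\end{lemma}

\begin{proof}
Otherwise there are $u^{(j)}\notin\ker b_t$ satisfying \eqref{high} with some $g_j$ and $\gamma_j$, $|\gamma_j|\to\infty$. Relations \eqref{high} are preserved if we add an element of $\ker b_t$ to $u$. So we may assume that $u^{(j)}$ is orthogonal to $\ker b_t$ in $L_2$ and $\|u^{(j)}\|=1$.

The equality $b_t[u^{(j)}]=0$ implies that the sequence is bounded in $X$. Passing to a subsequence, we have $u^{(j)}\to u$ weakly in $X$ and strongly in $L_2$. The limit is a unit vector orthogonal to $\ker b_t$. We obtain a contradiction by showing that $u\in\ker b_t$.

Let $v(x)=\varphi(x')\psi(z)$ be a non-zero smooth function with compact support in $\Omega/\Lat$. Such products span a dense subspace of $X$. The functions $v^{(j)}=\varphi\,|\psi|^2e^{i\gamma_j\cdot z}$ have the same support, and $\|v^{(j)}\|_X\le C|\gamma_j|^s$. Therefore,
$$
\|\psi\|^2\,|(g_j,\varphi)|=\big|b_t[u^{(j)},v^{(j)}]\big|\le C|\gamma_j|^s.
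$$
The Fourier coefficients $\psi_\gamma$ decay faster than any power of $|\gamma|$. Hence
$$
\big|b_t[u^{(j)},v]\big|=|\psi_{\gamma_j}|\,|(g_j,\varphi)|\to0,
$$
and $b_t[u,v]=0$.
\end{proof}

\begin{theorem}\label{T:large}
Let $s\in(\frac12,1)$, $\mu\ge0$, and let $\Omega$ be a periodic waveguide. In the case \eqref{exc} assume in addition that $\Omega$ and $V$ are invariant under the map
\begin{equation}\label{sym}
(x',z)\mapsto(-x',z+\ell)
\end{equation}
for some $\ell\in\R$. Then the spectrum of $\A=\A^\Omega_{s,\mu}+V$ is purely absolutely continuous.
\end{theorem}

\begin{proof}
By Lemma \ref{L:ac} it suffices to exclude flat bands. Suppose that $\lambda$ is one, and take $k_\perp$ from Lemma \ref{L:strip}. Let $r$ be the minimal dimension of the kernel of the continued family on the universal covering of $\mathbb C\setminus\Xi$. By (F), $r\ge1$, and $\dim\ker b_t=r$ for all but countably many $t\in(0,1)$. In Steps 1 and 2 we assume that \eqref{exc} does not hold.

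\medskip
\emph{Step 1: the Bloch functions are trigonometric polynomials in $z$.} Fix $t\in(0,1)$ with $\dim\ker b_t=r$, take $N$ from Lemma \ref{L:high}, and let $|\gamma|>N$. Consider a loop based at $t$ that winds once around $-\alpha_\gamma+i\beta_\gamma$ and around no other point of $\Xi$. Since $k_\perp$ is generic, this point is a zero of $w_\gamma$ only. Its multiplicity $p$ equals $2$ if $d=1$ and $\mu=0$, and equals $1$ otherwise. By \eqref{mono},
\begin{equation}\label{dim}
\dim\ker(b_t+\tau f_{\gamma,t})\ge r,\qquad \tau=e^{2\pi i\nu p}-1.
\end{equation}
The number $2\nu p=(m+2s)p$ is an integer only in the case \eqref{exc}. Thus $\tau\notin\R$.

Let $u\in\ker(b_t+\tau f_{\gamma,t})$. In view of \eqref{neutral}, it satisfies \eqref{high} with $g=-\tau w_\gamma^\nu F_{w_\gamma}u_\gamma$. By Lemma \ref{L:high}, $u\in\ker b_t$, and so
$$
(F_{w_\gamma}u_\gamma,v_\gamma)=0\quad\text{for all }v\in X.
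$$
We take here $v=\varphi(x')\psi(z)e^{i\gamma\cdot z}$ supported in a small box in $\Omega/\Lat$, with $\psi\ge0$. This shows that $F_{w_\gamma}u_\gamma$ vanishes on an open set, and $u_\gamma=0$ by Lemma \ref{L:branch}\,(i). Thus
$$
\ker(b_t+\tau f_{\gamma,t})\subset\{u\in\ker b_t\colon u_\gamma=0\}.
$$
Comparing the dimensions by means of \eqref{dim}, we see that $u_\gamma=0$ for \emph{every} $u\in\ker b_t$. In other words,
$$
\ker b_t\subset X_N:=\{u\in X\colon u_\gamma=0\ \text{ for }|\gamma|>N\}.
$$

\emph{Step 2: large real quasimomenta.} One and the same integer $N$ serves for uncountably many $t\in(0,1)$. For these $t$ we have $\ker_{X_N}b_t\ne\{0\}$. By (F), all continuations of $b_t$ have non-trivial kernels on $X_N$.

We continue along the real axis to a large non-integer $t$. If $d=1$ and $\mu=0$, we bypass the integer points from above. Then $n_\gamma=-1$ for $\gamma$ in a finite (possibly empty) set $\Sigma$, and $n_\gamma=0$ for other $\gamma$. So there is a non-zero
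$$
u\in\ker_{X_N}\Big(b_t+(e^{-2\pi i\nu}-1)\sum_{\gamma\in\Sigma}f_{\gamma,t}\Big).
$$
Since $2\nu\notin\mathbb Z$, \eqref{neutral} gives $b_t[u]=0$. This is impossible for large $t$, because
$$
b_t[u]\ge\big((t-N)^{2s}-\|V-\lambda\|_{L_\infty}\big)\|u\|^2,\qquad u\in X_N.
$$

\emph{Step 3: the case \eqref{exc}.} Now $\Lat^*=\Xi=\mathbb Z$. For $\Sigma\subset\mathbb Z$ put
$$
Y(\Sigma)=\{u\in X\colon u_\gamma=0\ \text{ for }\gamma\in\Sigma\}.
$$
Composition with the map \eqref{sym} preserves $Y(\Sigma)$ and the forms $b_t$ and $f_{\gamma,t}$. If $u$ is an eigenvector of this composition operator, then each $u_\gamma$ is even or odd.

Let $I$ and $I'$ be the two components of $\R\setminus\mathbb Z$ adjacent to an integer $j$, in either order. Suppose that $\ker_{Y(\Sigma)}b_t\ne\{0\}$ for all $t\in I$. Bypassing $j$ along a half-circle, we find that
$$
\ker_{Y(\Sigma)}\big(b_t+(e^{\pm2\pi i\nu}-1)f_{-j,t}\big)\ne\{0\},\qquad t\in I'.
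$$
This finite-dimensional space contains an eigenvector $u$ of the composition operator. By \eqref{neutral} and Lemma \ref{L:branch}\,(ii), $u_{-j}=0$. Hence $\ker_{Y(\Sigma\cup\{-j\})}b_t\ne\{0\}$ for all $t\in I'$.

We start with $I=(0,1)$ and $\Sigma=\varnothing$, cross every integer in $[-N,N]$, and return to $(0,1)$. This gives $u\ne0$ such that $b_{1/2}[u]=0$ and $u_\gamma=0$ for $|\gamma|\le N$. But for such functions $b_{1/2}[u]\ge(N^{2s}-\|V-\lambda\|_{L_\infty})\|u\|^2$, which is a contradiction for large $N$.
\end{proof}

\begin{remark}
The symmetry \eqref{sym} is present in tubes of revolution, in helical and uniformly twisted tubes in $\R^3$, and in sinusoidal strips. We need it only because the number $\tau$ in \eqref{dim} is real in the case \eqref{exc}.
\end{remark}

\section{Problem in a periodic waveguide for $s\le\frac12$}\label{s:small}

We begin with two elementary inequalities. The first one will be applied to band-limited functions, in the spirit of the Logvinenko--Sereda theorem, cf. \cite{Ko}.

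\begin{lemma}\label{L:two}
Let $\varepsilon>0$.

{\rm(i)} Let $a\in\R^n$, and let $\mathcal D=\{y\in\mathbb C^n\colon|y|<|a|+2\}$. For all entire functions $U$ and $W$,
$$
|U(a)W(0)|\le\varepsilon\|U\|_{L_2(\mathcal D)}\|W\|_{L_2(\mathcal D)}+C(\varepsilon,a)\!\!\int\limits_{y\in\R^n,\ |y|<1}\!\!|U(y)W(y)|\,dy.
$$

{\rm(ii)} For $f(\theta)=\sum_{\alpha\in\mathbb Z}f_\alpha e^{i\alpha\theta}$ put $\Hil f=\sum\operatorname{sign}(\alpha+\frac12)f_\alpha e^{i\alpha\theta}$. Then
$$
\sum_\alpha|f_\alpha|^2\le\varepsilon\sum_\alpha\big|\alpha+\tfrac12\big|\,|f_\alpha|^2+C(\varepsilon)\int\limits_0^{2\pi}|f\cdot\Hil f|\,d\theta.
$$
\end{lemma}

\begin{proof}
If (i) fails, there are $U_j$ and $W_j$, normalized in $L_2(\mathcal D)$, such that $|U_j(a)W_j(0)|\ge\varepsilon$ and the integrals tend to zero. By the Montel theorem, a subsequence converges locally uniformly in $\mathcal D$ to non-zero holomorphic functions $U$ and $W$. Their product vanishes on a real ball, which is impossible.

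If (ii) fails, the compactness of the embedding $H^{1/2}\subset L_2$ on the circle gives $f\ne0$ with $f\cdot\Hil f=0$. Write $f=f_++f_-$, where $f_+$ contains the harmonics $\alpha\ge0$. Then $f_+^2=f_-^2$. The two sides have disjoint sets of harmonics, so both vanish, and $f=0$.
\end{proof}

\begin{theorem}\label{T:small}
Let $s\in(0,\frac12]$, $\mu\ge0$, and let $\Omega$ be a periodic waveguide. Then the spectrum of $\A=\A^\Omega_{s,\mu}+V$ is purely absolutely continuous.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is a flat band. By Lemma \ref{L:strip}, for every $\rho\ge1$ there is $u=u^{(\rho)}\in\ker b_{1/2+i\rho}$ with $\|u\|=1$. Below $\rho\to\infty$, and the constants do not depend on $\rho$.

We identify functions of the frequency $\xi=(\eta,\gamma)\in\R^m\times\Lat^*$ with Fourier multipliers on $\Cyl$. Put
$$
\zeta=\alpha_\gamma+\tfrac12,\qquad q=(|\eta|^2+\beta_\gamma^2)^{\frac12},\qquad (\zeta^2+q^2-\rho^2+2i\zeta\rho)^s=P+iQ,
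$$
with real $P$ and $Q$. In the sense of forms,
\begin{equation}\label{eq}
((P+iQ)u,\phi)=((\lambda-V)u,\phi),\qquad \phi\in X.
\end{equation}
Since $s\le\frac12$, we have $P>0$. Taking $\phi=u$ and the real part, we get
\begin{equation}\label{apriori}
\|P^{\frac12}u\|\le C.
\end{equation}
If $s<\frac12$, then $P\ge\cos(\pi s)\,|2\zeta\rho|^s\ge\cos(\pi s)\,\rho^s$, which contradicts \eqref{apriori}.

From now on $s=\frac12$. Then $P^2-Q^2=\zeta^2+q^2-\rho^2$ and $PQ=\zeta\rho$, whence
$$
(P^2-\zeta^2)\Big(1+\frac{\rho^2}{P^2}\Big)=q^2,\qquad\text{and so}\quad P\ge|\zeta|.
$$
We introduce the multipliers
$$
M=\Big(1-\frac{q^2}{\rho^2}\Big)_+^{\frac12},\qquad \Hil=\operatorname{sign}\zeta=\operatorname{sign}Q.
$$
The equality $Q^2=\rho^2-q^2+(P^2-\zeta^2)$ gives $\rho M\le|Q|\le\rho M+P$ and $q\le\rho+P$. Consequently,
\begin{gather}
|P+iQ-i\rho M\Hil|\le2P,\qquad \frac\rho2\le P|Q|\le P(\rho M+P),\label{symb1}\\
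|\xi|\le C(\rho+P),\qquad P\le C(\rho+|\xi|).\label{symb2}
\end{gather}

Let $\widetilde u$ be the part of $u$ with frequencies in the set $\{P^2\le\rho/4\}$, and let $v=M\widetilde u$. On this set $|\xi|\le C_1\rho$ and $M\ge\frac1{4P}$. By \eqref{apriori}, $\|u-\widetilde u\|\to0$. The H\"older inequality gives
$$
\|\widetilde u\|^3\le\|P^{\frac12}\widetilde u\|^2\,\|P^{-1}\widetilde u\|\le C\|v\|.
$$
Thus $\|v\|\ge c$ for large $\rho$. We will show in three steps that $\|v\|\to0$.

\medskip
\emph{Step 1: $\|\widetilde u\cdot\Hil v\|_{L_1}\to0$.} Let $g$ be a smooth function on $\Cyl$ with $|g|\le C$ and $|\nabla g|\le C\rho$. Then $gu\in X$. Multiplication by $g$ is bounded, uniformly in $\rho$, in the norm $\|(\rho+|\xi|)^\sigma\,\cdot\,\|$ for $\sigma=0$ and $\sigma=1$, and by interpolation for $\sigma=\frac12$. So \eqref{apriori} and \eqref{symb2} imply
$$
\|P^{\frac12}(gu)\|\le C\|(\rho+|\xi|)^{\frac12}u\|\le C\rho^{\frac12}.
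$$
Taking $\phi=gu$ in \eqref{eq} and using \eqref{symb1}, we obtain
$$
\rho\,|(M\Hil u,gu)|\le2\|P^{\frac12}u\|\,\|P^{\frac12}(gu)\|+C\le C\rho^{\frac12}.
$$
Hence $(\Hil v,g\widetilde u)\to0$ uniformly with respect to such $g$.

The function $\Phi=\Hil v\cdot\overline{\widetilde u}$ has frequencies in the ball $|\xi|\le2C_1\rho$. Choose a real even Schwartz function $\Theta$ on $\R^n$ such that $\int\Theta(x)e^{-i\xi\cdot x}dx=1$ for $|\xi|\le2C_1$, and put $\Theta_\rho(x)=\rho^n\Theta(\rho x)$. Regarding functions on $\Cyl$ as periodic functions on $\R^n$, we have $\Theta_\rho*\Phi=\Phi$. The function $g=\Theta_\rho*(\Phi/|\Phi|)$, where $0/0=0$, satisfies the above bounds, and
$$
(\Hil v,g\widetilde u)=\int\limits_\Cyl\Phi\,\overline g\,dx=\int\limits_\Cyl|\Phi|\,dx.
$$
The claim follows.

\medskip
\emph{Step 2: $\|v\cdot\Hil v\|_{L_1}\to0$.} Fix $a\in\R^n$. We apply Lemma \ref{L:two}\,(i) to the entire functions
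$$
U(y)=\widetilde u(x+y/\rho),\qquad W(y)=(\Hil v)(x+y/\rho)
$$
and integrate over $x\in\Cyl$. On functions with frequencies $|\xi|\le C_1\rho$, the complex shift by $y/\rho$ has $L_2$-norm at most $e^{C_1|y|}$. Therefore,
$$
\|\widetilde u(\cdot+a/\rho)\cdot\Hil v\|_{L_1}\le C(a)\,\varepsilon+C(\varepsilon,a)\,\|\widetilde u\cdot\Hil v\|_{L_1}.
$$
Since $\varepsilon$ is arbitrary, Step 1 shows that the left-hand side tends to zero.

Next, $\big|q-|\xi_\perp|\big|\le C$, where $\xi_\perp=(\eta,\gamma_\perp)$. So $M-M_0(\xi/\rho)\to0$ uniformly, with $M_0(\xi)=(1-|\xi_\perp|^2)_+^{1/2}$. Given $\varepsilon>0$, we approximate $M_0$ within $\varepsilon$ on the ball $|\xi|\le C_1$ by a finite sum $\sum c_je^{ia_j\cdot\xi}$. Then
$$
\Big\|v-\sum_jc_j\,\widetilde u(\cdot+a_j/\rho)\Big\|\le\varepsilon+o(1).
$$
Hence $\limsup\|v\cdot\Hil v\|_{L_1}\le\varepsilon$, and the claim follows.

\medskip
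\emph{Step 3.} We apply Lemma \ref{L:two}\,(ii) to the $2\pi$-periodic functions $f(\theta)=v(x',z+\theta\mathbf e)$ and integrate over $x\in\Cyl$. Since $|\zeta|\le P$, we obtain from \eqref{apriori} and Step 2
$$
\|v\|^2\le\varepsilon\|P^{\frac12}v\|^2+C(\varepsilon)\,\|v\cdot\Hil v\|_{L_1}\le C\varepsilon+o(1).
$$
Thus $\|v\|\to0$, a contradiction. There are no flat bands, and Lemma \ref{L:ac} completes the proof.
\end{proof}

\section{Multi-tubes with periodic outlets}\label{s:mult}

Let $\mathcal Q_1,\dots,\mathcal Q_N$ be periodic tubes in $\R^n$, $n\ge2$, whose axes are directed along pairwise distinct unit vectors $\mathbf e_j$. In this section $\Omega$ is an open set that coincides outside a ball with the union of the outlets $\{x\in\mathcal Q_j\colon x\cdot\mathbf e_j>0\}$. We write
$$
\A=\A^\Omega_{s,\mu},\qquad \A_0=\bigoplus_{j=1}^N\A^{\mathcal Q_j}_{s,\mu},\qquad R=(\A+1)^{-1},\qquad R_0=(\A_0+1)^{-1}.
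$$

For each tube, the eigenvalues and the normalized eigenfunctions of the fiber operators can be chosen analytic in $k$ between two neighboring points of the dual lattice \cite[Ch.~VII]{Ka}. The \textbf{thresholds} are the critical values of these branches and the eigenvalues of the fibers at $k=0$. They form a countable set $\mathcal T$.

If $\lambda\notin\mathcal T$, then the set of $k$ at which $\lambda$ is an eigenvalue is compact and discrete in the interval in question. So the part of the dispersion curves over a small neighborhood of $\lambda$ consists of finitely many analytic arcs without critical points. In particular, $\mathcal T$ is closed.

We choose smooth cutoff functions $0\le\chi_j\le1$ with disjoint supports, homogeneous of degree zero for large $|x|$. We require that $\chi_j=1$ in a remote part of a cone around $\mathbf e_j$ and that $\Omega\cap\operatorname{supp}\chi_j=\mathcal Q_j\cap\operatorname{supp}\chi_j$. Put $J(u_1,\dots,u_N)=\sum\chi_ju_j$ and $\langle x\rangle=1+|x|$.

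\begin{lemma}\label{L:short}
On the domain of $\A_0$, the operator $T=J-RJ(\A_0+1)$ satisfies $\|Tu\|\le C\|\langle x\rangle^{-1-s}u\|$.
\end{lemma}

\begin{proof}
For $f\in L_2(\Omega)$ and $v=Rf$ we have
$$
(Tu,f)=\sum_j\big(a[\chi_ju_j,v]-a[u_j,\chi_jv]\big).
$$
So it suffices to bound the $j$th term by $C\|\langle x\rangle^{-1-s}u_j\|\,\|v\|_{H^s}$ for $u_j\in C_0^\infty(\mathcal Q_j)$ and $v\in C_0^\infty(\Omega)$. By \eqref{bochner}, this term equals
$$
\int\limits_{\mathcal Q_j}u_j(y)\ {\rm p.v.}\!\int\limits_{\R^n}\big(\chi_j(x)-\chi_j(y)\big)\,\overline{v(x)}\,\mathcal K(x-y)\,dx\,dy,
$$
where $\mathcal K$ is even and $0<\mathcal K(x)\le C|x|^{-n-2s}$.

The part of the inner integral over $|x-y|<1$ vanishes for large $y\in\mathcal Q_j$. Writing $v(x)=v(y)+(v(x)-v(y))$, we see that its $L_2$-norm does not exceed $C\|v\|_{H^s}$.

In the remaining part, the conditions $x\in\Omega$, $y\in\mathcal Q_j$ and $\chi_j(x)\ne\chi_j(y)$ imply $|x-y|\ge c(\langle x\rangle+\langle y\rangle)$, since the directions of the outlets are distinct. As $n\ge2$, the kernel multiplied by $\langle y\rangle^{1+s}$ is at most $C(\langle x\rangle+\langle y\rangle)^{-1-s}$. This function belongs to $L_2(\Omega\times\mathcal Q_j)$, and the estimate follows.
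\end{proof}

\begin{theorem}\label{T:mult}
The operator $\A^\Omega_{s,\mu}$ has no singular continuous spectrum. Its eigenvalues outside $\mathcal T$ have finite multiplicities and no finite accumulation points outside $\mathcal T$. Moreover,
$$
\sigma_{ess}(\A^\Omega_{s,\mu})=\bigcup_{j=1}^N\sigma(\A^{\mathcal Q_j}_{s,\mu}).
$$
If $(s,\mu)\ne(\frac34,0)$, or if every $\mathcal Q_j$ has a symmetry \eqref{sym}, then this set coincides with $\sigma_{ac}(\A^\Omega_{s,\mu})$.
\end{theorem}

\begin{proof}
We write $\simeq$ for equality modulo compact operators. By Lemma \ref{L:short} and the Rellich theorem, $JR_0-RJ=TR_0\simeq0$. Approximating by polynomials in the resolvent, we get $\varphi(\A)J\simeq J\varphi(\A_0)$ for all $\varphi\in C_0^\infty(\R)$. Since $JJ^*=\sum\chi_j^2$ equals one in $\Omega$ outside a ball,
\begin{equation}\label{modcomp}
\varphi(\A)\simeq\varphi(\A)JJ^*\simeq J\varphi(\A_0)J^*.
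\end{equation}
So $\varphi(\A_0)=0$ implies $\varphi(\A)\simeq0$. Conversely, let $\varphi(\A)\simeq0$, so that $J\varphi(\A_0)\simeq0$. The shifts $f_l$ of a function $f\in L_2(\mathcal Q_j)$ by $l$ periods along $\mathbf e_j$ tend weakly to zero as $l\to+\infty$, whereas $\|J\varphi(\A_0)f_l\|\to\|\varphi(\A_0)f\|$. Hence $\varphi(\A_0)=0$. This proves that $\sigma_{ess}(\A)=\sigma(\A_0)$.

To study the singular spectrum we use the method of Enss \cite{En}. Let $\lambda\notin\mathcal T$, and let $\varphi$ be real, supported close to $\lambda$, with $\varphi(\lambda)=1$. We parametrize each of the arcs described above by the energy $E$. Let $k(E)$ and $\psi(x,E)$ be the corresponding quasimomentum and periodic eigenfunction. In the coordinates of the tube to which the arc belongs, put
$$
Gg(x)=c\int\limits_\R\varphi(E)\,\mathcal F_1g(E)\,|k'(E)|^{\frac12}e^{ik(E)z}\psi(x,E)\,dE,\qquad g\in L_2(\R).
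$$
By Section \ref{s:floquet}, the operators $G$ and $\A_0G$ are bounded, and with suitable normalizing constants $c$ we have
$$
\sum_{\rm arcs}GG^*=\varphi^2(\A_0),\qquad e^{-it\A_0}Gg=G\big(g(\cdot-t)\big).
$$

The integral kernel $G(x,\tau)$ is an oscillatory integral with the phase $k(E)z-E\tau$. Integration by parts in $E$ shows that, for a small $c_0>0$, its $L_2$-norm over $\{|z|<c_0|\tau|\}$ decays faster than any power of $|\tau|$. Let $\Pi_\pm$ be the multiplication by the indicator of $\{\pm\tau>0\}$. Considering the regions $|z|<c_0t$ and $|z|\ge c_0t$ separately, we deduce from Lemma \ref{L:short} that
\begin{equation}\label{prop}
\|Te^{\mp it\A_0}G\,\Pi_\pm\|\le C(1+t)^{-1-s},\qquad t\ge0.
\end{equation}

The derivative of $e^{it\A}RJe^{-it\A_0}G$ in $t$ is the compact operator $ie^{it\A}Te^{-it\A_0}G$. By \eqref{prop}, the limits
$$
W_\pm g=\lim_{t\to\pm\infty}e^{it\A}RJe^{-it\A_0}Gg
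$$
exist for compactly supported $g$, hence for all $g$, and $W_\pm\Pi_\pm\simeq RJG\,\Pi_\pm$. The operators $W_\pm$ intertwine $e^{-it\A}$ with the shifts in $L_2(\R)$. So their ranges lie in the absolutely continuous subspace of $\A$.

Let $P_{\rm sing}$ be the projection onto the orthogonal complement of this subspace. Then $P_{\rm sing}RJG\simeq0$, and \eqref{modcomp} gives
$$
P_{\rm sing}R\,\varphi^2(\A)\simeq\sum_{\rm arcs}P_{\rm sing}RJGG^*J^*\simeq0.
$$
Thus the singular part of $\A$ has discrete spectrum outside $\mathcal T$. Since $\mathcal T$ is countable, the first two assertions follow. We also obtain $\sigma_{ess}(\A)\setminus\mathcal T\subset\sigma_{ac}(\A)$.

Finally, under the last assumption of the theorem, $\A_0$ has no eigenvalues by Theorems \ref{T:large} and \ref{T:small}. Hence $\sigma(\A_0)\setminus\mathcal T$ is dense in $\sigma(\A_0)$, and $\sigma_{ac}(\A)=\sigma_{ess}(\A)$.
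\end{proof}

\begin{remark}
For straight outlets and $\mu=0$, the formula for the essential spectrum was obtained in \cite[Theorem 3]{BN} by means of the Caffarelli--Silvestre extension.
\end{remark}

\end{document}
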